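# A Quantum Overlay Network That Needs No Demand Forecast

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum overlay network (QON) stores EPR pairs at selected nodes while demand is low and spends them during spikes. Existing resource allocation for QONs solves a linear program that takes every future demand as input. We remove this requirement. For any topology, any $N$ storage nodes, any memory sizes and any storage lifetime $h$, we construct a controller that sees only the current demand. It serves every workload that a clairvoyant scheduler can serve, given $O(\log N)$ times the link rate and memory. Noisy links are handled by link-level purification. We prove matching lower bounds, so the best competitive ratio is $\Theta(\min\{h,\log N\})$. If only end users purify, as in the original QON architecture, the ratio is $\Omega(\min\{h,N^2\})$. When demands are known, we give an approximation scheme for the original architecture that covers all paths and all lifetimes and meets fidelity thresholds exactly.

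## I. Introduction

Applications of a quantum Internet consume entanglement between distant users. The network supplies it by generating EPR pairs on links and joining them through entanglement swaps. Link rates are limited, so a network that works only on demand fails during spikes and sits idle between them.

Pouryousef, Panigrahy and Towsley [1] proposed QONs to address this. Some nodes hold long-lived memories, and a linear program decides which pairs to store. In their simulations, QONs meet about 40% more peak demand than networks without storage. However, the program is told the time, size and endpoints of every spike in advance. It also needs a given list of paths, and it is stated as a linear program only for unit and infinite storage lifetimes.

Advance knowledge matters because a stored pair commits both link capacity and memory to two particular nodes. This leads to our question. *How much of the benefit of a QON can be guaranteed when nothing is known about future demand?*

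We answer it up to a constant factor. Our overlay is a superposition of trees on the storage nodes. Each tree edge is a first-in, first-out buffer of EPR pairs, whose refill rate and size are read off a cut of the physical network. The trees are computed once and do not depend on the workload.

Our contributions are as follows, with $H_N=1+\frac12+\dots+\frac1N$.

- **An online QON.** With perfect links, our controller serves at least a $1/(1+16H_N)$ fraction of every request, in every interval, of every workload that a clairvoyant scheduler can serve. It starts with empty memories. The bound does not depend on the network size, the number of users, the capacities or the lifetime. With link-level purification, the link fidelities used in [1] cost a further factor of 1.45 (Theorem 1). We know of no earlier competitive guarantee for this problem.
- **Optimality.** The best possible ratio is $\Theta(\min\{h,\log N\})$. The lower bound holds even with unlimited memory (Theorem 3).
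- **A separation between architectures.** With end-user purification alone, every online controller has ratio $\Omega(\min\{h,N^2\})$ (Theorem 4). Purification inside the network is therefore necessary for our guarantee.
- **Planning with known demand.** In the architecture of [1], we approximate the spike-handling and weighted-rate objectives within $1-\varepsilon$, over all paths and for every lifetime (Theorem 2).

Section II gives the model, Section III the formulations and the controller, and Section IV the lower bounds. Section V discusses related work and Section VI concludes.

## II. Technical Preliminaries

### A. Quantum Background

**Entanglement swapping.** As in [1], links produce Werner states, and local operations are noiseless. Swaps always succeed. A pair of fidelity $F$ has Werner parameter $(4F-1)/3$, and swapping multiplies these parameters.

**End-user purification.** Users turn $g(F,F^{th})\ge1$ base pairs of fidelity $F$ into one pair that meets the threshold $F^{th}>1/2$. We have $g=1$ for $F\ge F^{th}$. We have $g=\infty$ for $F\le 1/2$, since such pairs are separable. We take $g$ to be non-increasing in $F$, because users can always add noise.

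**Link purification.** The two ends of a link may instead purify its pairs in the interval in which they are generated. We use the hashing theorem [2]. Let

$$Y(F)=1+F\log_2F+(1-F)\log_2\tfrac{1-F}{3}.$$

For any $0<y<Y(F)$ and $\eta>0$, a long enough block of Werner pairs yields $y$ outputs per input. The outputs are in a mixture of Bell states, and all are correct with probability at least $1-\eta$. For $F\ge0.96$, which covers the range used in [1], $Y(F)>0.69$.

### B. Basic Components of QON

**Network.** The network is a connected undirected graph $G=(V,E)$ with $n$ nodes. Link $e$ generates $c_e>0$ pairs per interval. There are $N$ storage nodes $S\subseteq V$, and $s\in S$ can carry $B_s\ge0$ qubits from one interval to the next. Other nodes carry none. For $C\subseteq V$, let $c(C)$ be the total capacity of the links leaving $C$, and let $B(C)=\sum_{s\in C\cap S}B_s$.

**Schedules and lifetimes.** In each interval $t=1,\dots,T$, a schedule generates, swaps, purifies, delivers, stores and discards pairs. Memories start empty. A link pair generated in interval $t$ can contribute to deliveries up to interval $t+h$, so swapping does not reset age. As in [1], quantities of pairs are real numbers, and qubits used within a single interval are not charged to $B_s$.

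**Workload.** User pair $k\in K$ requests $D^k_t$ pairs in interval $t$, with fidelity at least $F_t^k\le F_{\max}<1$. Users need not be storage nodes. A workload is *feasible* if a schedule that knows all of it in advance can serve it when all links are perfect. Noise only makes serving harder, so every workload accepted by the programs of [1] is feasible (under the age convention above).

**Online controllers.** An online controller knows the network, $h$ and $F_{\max}$, and learns $D_t$ at the start of interval $t$. It is *$\rho$-competitive* if, on every feasible workload, it delivers $D^k_t/\rho$ pairs for all $k$ and $t$. Equivalently, it serves every feasible workload in full once capacities and memories are multiplied by $\rho$.

## III. QON: Models and Objectives

### A. One formulation for all lifetimes

The *space-time graph* $\hat G$ has one copy of $G$, called a layer, for each interval. For each $s\in S$, an undirected *memory edge* of capacity $B_s$ joins $(s,t)$ to $(s,t+1)$.

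Let $\mathcal P^k_t$ be the set of simple paths that join the layer-$t$ copies of the two users of $k$ and stay within layers $t-h,\dots,t$. For such a path $P$, let $F_P$ be the fidelity obtained by swapping along its links, and put $g_P=g(F_P,F^k_t)$. Paths with $g_P=\infty$ are omitted. The constraints on flows $w_P\ge0$ are

$$\sum_{P\in\mathcal P^k_t}w_P=D^k_t\qquad\text{for all }k,t, \tag{1}$$

$$\sum_{P\ni a}g_P\,w_P\le \mathrm{cap}(a)\qquad\text{for all edges }a\text{ of }\hat G. \tag{2}$$

Constraint (1) meets the demands, and (2) enforces both link and memory limits.

**Lemma 1.** *A workload can be served with end-user purification if and only if (1)–(2) has a solution. In particular, it is feasible if and only if there is a solution with $g_P\equiv1$.*

*Proof.* Given a schedule, associate a walk in $\hat G$ with every pair. A link pair is one edge, a swap concatenates two walks, and storage extends both ends by a memory edge. Each traversal of an edge uses one unit of its capacity. A base pair consumed in interval $t$ has its walk in layers $t-h,\dots,t$. Removing cycles does not raise any load or lower any fidelity, so we obtain a solution.

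Conversely, take $P\in\mathcal P^k_t$ and $\tau<t$. Each maximal subpath of $P$ within layers $\le\tau$ lies between two memory edges from $\tau$ to $\tau+1$. At the end of interval $\tau$, store one pair for each such subpath. The pairs for $\tau+1$ are obtained by swapping these with the link pairs of $P$ in layer $\tau+1$. In interval $t$ this gives one base pair of fidelity $F_P$, using each edge of $P$ once. Do this $g_Pw_P$ times for every $P$. ∎

Let $D_t(C)$ be the total demand in interval $t$ of the user pairs with exactly one user in $C$. Put $b(C)=\min\{B(C),\,h\,c(C)\}$.

**Lemma 2.** *Every feasible workload satisfies, for all $C\subseteq V$ and $t_1\le t_2$,*

$$\sum_{t=t_1}^{t_2}D_t(C)\le (t_2-t_1+1)\,c(C)+b(C)\,\mathbf 1[t_1>1]. \tag{3}$$

*Proof.* The paths serving these requests start in $C\times[t_1,t_2]$, end outside it, and never rise above layer $t_2$. Each therefore uses a link leaving $C$ in layers $t_1,\dots,t_2$, or a memory edge of $C$ between layers $t_1-1$ and $t_1$. The second kind has total capacity $B(C)$ and does not exist when $t_1=1$.

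Each path also uses a link leaving $C$ in layers $t_1-h,\dots,t_2$. This gives the same bound with $h\,c(C)$ in place of $B(C)$. ∎

### B. Handling demand spikes without a forecast

**Theorem 1.** *For every network and every lifetime $h$, the following hold.*

1. *With perfect links, an online controller serves every feasible workload in full using link capacities $(1+16H_N)c_e$ and memories $6H_NB_s$. With the original resources it is therefore $(1+16H_N)$-competitive.*
2. *If every link has fidelity at least $0.96$, an online controller with link purification is $1.45(1+16H_N)$-competitive and meets all fidelity thresholds.*

We first analyze a single tree, then construct a random tree, and finally combine several trees. Links are perfect until the last step.

#### 1) Operating one overlay tree

An *overlay tree* consists of:

- a rooted tree on $S$, where $p(s)$ is the parent of $s$;
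- a *home* $f(v)\in S$ for each $v\in V$, with $f(s)=s$ for $s\in S$;
- simple paths in $G$, namely $P_s$ from $s$ to $p(s)$ and $Q_v$ from $v$ to $f(v)$.

Let $A_s$ be the set of nodes whose home is $s$ or a descendant of $s$. Define the link and memory loads

$$L_e=\sum_{s:\,e\in P_s}c(A_s)+\sum_{xy\in E:\,f(x)\ne f(y)}c_{xy}\big(\mathbf 1[e\in Q_x]+\mathbf 1[e\in Q_y]\big),$$

$$M_s=B(A_s)\,\mathbf 1[s\text{ is not the root}]+\sum_{s':\,p(s')=s}B(A_{s'}).$$

In each interval the controller does the following.

1. For each non-root $s$, it generates $c(A_s)$ pairs along $P_s$ and adds them to the buffer of the tree edge $(s,p(s))$.
2. For each unit of demand between $u$ and $v$, it takes the oldest pair from every buffer on the tree path from $f(u)$ to $f(v)$.
3. If $f(u)\neq f(v)$, it completes the connection with fresh pairs from $u$ to $f(u)$ and from $f(v)$ to $v$. If $f(u)=f(v)$, it uses one fresh pair from $u$ to $v$. All fresh pairs are routed by one multicommodity flow program in $G$.
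4. It keeps the newest $b(A_s)$ pairs in each buffer and discards the rest.

**Lemma 3.** *This controller serves every feasible workload using link capacities $c_e+L_e$ and memories $M_s$.*

*Proof.* Step 4 gives the memory bound, since $b(A_s)\le B(A_s)$.

*Buffers never run out.* Fix a tree edge $(s,p(s))$ and write $A=A_s$. A request uses this edge exactly when $A$ separates its users, so the demand on the buffer is $D_t(A)$. Until a shortage occurs, the stock obeys

$$q_0=0,\qquad q_t=\min\{b(A),\ q_{t-1}+c(A)-D_t(A)\}.$$

The stock always consists of the $q_t$ most recently generated pairs. Since $q_t\le h\,c(A)$, none of them has expired in interval $t+1$.

Suppose the first shortage is in interval $t_2$. Let $t_1-1\geq 1$ be the last earlier interval that ended with a full buffer, and take $t_1=1$ if there is none. Nothing is discarded in intervals $t_1,\dots,t_2-1$. Hence

$$\sum_{t=t_1}^{t_2}D_t(A)>q_{t_1-1}+(t_2-t_1+1)\,c(A),$$

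where $q_{t_1-1}=b(A)\mathbf 1[t_1>1]$. This contradicts (3).

*The fresh pairs can be routed.* Step 1 uses the first sum in $L_e$. We show that $c_e$ plus the second sum suffices for step 3.

Take the clairvoyant flow of Lemma 1 and consider its paths for interval $t$. Call an edge an *exit* if it is a memory edge or a link whose ends have different homes. A path with no exit stays in layer $t$ and joins users with the same home, and we keep it.

For any other path, with users $u$ and $v$, follow it from $u$ to the node $x$ just before the first exit. Then $f(x)=f(u)$. If the exit is a memory edge, $x$ is a storage node, so $x=f(u)$. Otherwise append $Q_x$ to reach $f(u)$. Do the same from $v$, and join the two walks if $f(u)=f(v)$.

The retained pieces of a path are edge-disjoint and lie in layer $t$, so all retained pieces together load $e$ by at most $c_e$. An exit link $xy$ carries flow at most $c_{xy}$. It therefore causes at most $c_{xy}$ flow on each of $Q_x$ and $Q_y$. Thus the program in step 3 has a solution. The controller finds one from $D_t$ alone. ∎

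#### 2) A random overlay tree

**Lemma 4.** *For any link lengths $\ell_e>0$, one can sample in polynomial time an overlay tree with*

$$\mathbb E\sum_e\ell_eL_e\le15.4\,H_N\sum_e\ell_ec_e,\qquad \mathbb E\,M_s\le5.44\,H_NB_s\quad\text{for all }s\in S.$$

*Proof.* Let $d$ be the shortest-path metric of $\ell$.

*Clusters.* We use the random partitions of [3], [4]. Choose a uniformly random order of $S$ and an independent uniform $U\in[0,1)$. Put $r_i=4^{i+U}$ for $i\in\mathbb Z$. The level-$i$ *label* of $v$ is the first storage node in the order within distance $r_i$ of $v$, or "none" if there is no such node.

A level-$i$ *cell* is a class of nodes whose labels agree at all levels $\ge i$. A *cluster* is a cell that contains a storage node. Any two clusters are nested or disjoint. A level-$i$ cluster has diameter at most $2r_i$, because its nodes share a label other than "none". The set $V$ and each $\{s\}$ with $s\in S$ are clusters.

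*Centers.* Independently of the clusters, draw independent exponential variables $\xi_s$ of mean 1 and set

$$\pi_s=\frac{\xi_s+1/N}{B_s}.$$

If $B_s=0$, put $\pi_s=\infty$, and break ties in a fixed order. The *center* of a cluster is its storage node of smallest $\pi_s$.

Let $f(v)$ be the center of the smallest cluster containing $v$. Let $Z_s$ be the largest cluster with center $s$. If $Z_s\ne V$, let $p(s)$ be the center of the smallest cluster strictly containing $Z_s$. Then $Z_s\subsetneq Z_{p(s)}$, so $p$ defines a rooted tree. Take all $P_s$ and $Q_v$ to be shortest paths.

We check that $A_s=Z_s$. Descendants of $s$ clearly lie in $Z_s$. Conversely, let $s'\ne s$ be a storage node in $Z_s$. Then $s$ precedes $s'$ in the order given by $\pi$, so $s\notin Z_{s'}$. Hence $Z_{s'}\subsetneq Z_s$ and $p(s')\in Z_s$. Iterating, $s'$ is a descendant of $s$.

It remains to see that $v\in Z_s$ if and only if $f(v)\in Z_s$. The forward direction is immediate. If $v\notin Z_s$ and $f(v)\in Z_s$, the smallest cluster containing $v$ would strictly contain $Z_s$ and have center $s$. This contradicts the choice of $Z_s$.

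*Link load.* We have $\sum_e\ell_eL_e=\sum_{xy\in E}c_{xy}\,\kappa_{xy}$, where $\kappa_{xy}=0$ if $f(x)=f(y)$, and otherwise

$$\kappa_{xy}=d(x,f(x))+d(y,f(y))+\sum_{s:\,A_s\text{ separates }x,y}d(s,p(s)).$$

Suppose $f(x)\ne f(y)$, and let $j$ be the highest level at which the labels of $x$ and $y$ differ. Their common level-$(j+1)$ cell is a cluster, since otherwise they would have the same home.

Let $i_0\le j+1$ be the lowest level at which the cell of $x$ is a cluster. Then $d(x,f(x))\le2r_{i_0}$. (If $x\in S$, take $i_0=-\infty$; the distance is zero.) Each $A_s$ that contains $x$ but not $y$ is the cell of $x$ up to some highest level $i\in[i_0,j]$, and distinct $s$ give distinct $i$. Both $s$ and $p(s)$ lie in the next cell up, so $d(s,p(s))\le2r_{i+1}$.

The terms belonging to $x$ therefore sum to at most $\sum_{i\le j+1}2r_i=\frac{32}{3}r_j$. The same holds for $y$. In all cases,

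$$\kappa_{xy}\le\frac{64}{3}\sum_i r_i\,\mathbf 1[\text{the level-}i\text{ labels of }x,y\text{ differ}].$$

Number the storage nodes $s_1,\dots,s_N$ in increasing order of $a_q=\min\{d(s_q,x),d(s_q,y)\}$. Suppose the level-$i$ labels differ, and let $s_q$ be the first node in the random order within $r_i$ of $x$ or $y$. It is within $r_i$ of only one of them, so $a_q\le r_i<a_q+\ell_{xy}$. It also precedes $s_1,\dots,s_{q-1}$ in the random order, which has probability $1/q$ independently of $U$.

Substituting $r=4^{i+U}$ gives $\mathbb E\sum_ir_i\mathbf 1[a_q\le r_i<a_q+\ell_{xy}]=\ell_{xy}/\ln4$. Hence

$$\mathbb E\,\kappa_{xy}\le\frac{64}{3\ln4}H_N\,\ell_{xy}\le15.4\,H_N\,\ell_{xy}.$$

*Memory load.* The sets $A_{s'}$ of the children of $s$ are disjoint subsets of $A_s\setminus\{s\}$. So $M_s\le2B(A_s)-B_s$. If $B_s=0$, then $B(A_s)=0$ by the choice of centers, and we are done.

Let $B_s>0$, and condition on the clusters. For every $s'$ and $z\ge0$ we have $\Pr[\pi_{s'}>z]\le\exp(1/N-B_{s'}z)$. The density of $\pi_s$ is $B_s\exp(1/N-B_sz)$ on $z\ge1/(NB_s)$. For a cluster $C\ni s$, which has at most $N$ storage nodes, it follows that

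$$\Pr[s\text{ is the center of }C]\le\int_{1/(NB_s)}^\infty B_s\exp\big(1-B(C)z\big)\,dz\le\phi(B(C)),$$

where $\phi(\beta)=2.72\,(B_s/\beta)\exp(-\beta/(NB_s))$ is decreasing in $\beta$.

Let $\{s\}=C_0\subsetneq C_1\subsetneq\dots$ be the clusters containing $s$, and put $\beta_i=B(C_i)$. The clusters with center $s$ form an initial segment of this chain, ending at $A_s$. Therefore

$$\mathbb E\,B(A_s)-B_s\le\sum_{i\ge1}(\beta_i-\beta_{i-1})\,\phi(\beta_i)\le\int_{B_s}^\infty\phi(\beta)\,d\beta=2.72\,B_s\int_{1/N}^\infty\frac{\exp(-z)}{z}\,dz.$$

The last integral is at most $\ln N+0.37$. Since $H_N\ge\ln N+0.577$,

$$\mathbb E\,M_s\le B_s(3.02+5.44\ln N)\le5.44\,H_NB_s.\qquad ∎$$

The shift $1/N$ in $\pi_s$ is what makes this bound independent of the ratios between memory sizes.

#### 3) Combining trees

**Lemma 5.** *One can compute in expected polynomial time overlay trees $\mathcal T_i$ and weights $\lambda_i\ge0$ summing to 1 such that, for all $e$ and $s$,*

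$$\sum_i\lambda_iL^i_e\le16H_Nc_e,\qquad\sum_i\lambda_iM^i_s\le6H_NB_s.$$

*Proof.* The trees of Lemma 4 put no load on nodes with $B_s=0$, so we ignore those nodes. Consider prices $\ell_e,\mu_s\ge0$ normalized by

$$16H_N\sum_e\ell_ec_e+6H_N\sum_s\mu_sB_s=1.$$

The price of a tree is $\sum_e\ell_eL_e+\sum_s\mu_sM_s$. Apply Lemma 4 after raising any zero lengths slightly. The sampled tree has expected price at most $0.97$. By Markov's inequality, an expected constant number of samples yields a tree of price below 1.

So the linear system "the prices are normalized and every tree has price at least 1" is infeasible, and sampling provides a separation oracle for it. The ellipsoid method [5] returns polynomially many trees for which the system is already infeasible.

By the minimax theorem, some mixture of these trees has price below 1 under all normalized prices. Concentrating the prices on one link or one node gives the stated bounds. The weights are found by a linear program. ∎

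*Proof of Theorem 1.* Give tree $\mathcal T_i$ a $\lambda_i$ share of every request, and scale its rates and buffers by $\lambda_i$. By Lemmas 3 and 5, all requests are served. The link load is at most $\sum_i\lambda_i(c_e+L_e^i)\le(1+16H_N)c_e$, and the memory load is at most $6H_NB_s$. Dividing everything by $1+16H_N$ completes part 1.

For part 2, a delivered pair is built from at most $N-1$ tree edges and two fresh paths. It thus contains at most $\Lambda=(N+1)n$ link pairs. Hash each link with $y=0.69$ and $\eta=(1-F_{\max})/\Lambda$, and run the controller scaled by $y$. A swapped pair is correct whenever all its ingredients are, so its fidelity is at least $1-\Lambda\eta=F_{\max}$. Finally, $1/0.69<1.45$. ∎

The guarantee extends to a benchmark that is not limited to swapping.

**Corollary 1.** *Let $h\ge T$, let $c_e$ and $B_s$ be integers, and let $N'$ be the number of nodes that are users or storage nodes. Theorem 1, with $N'$ in place of $N$, holds for every workload that some clairvoyant protocol can serve with perfect EPR pairs using arbitrary local operations and classical communication. This includes protocols that store multipartite states or use network coding.*

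*Proof.* Declare each user outside $S$ a storage node of size zero. Every user is then its own home, so step 3 is empty and Lemma 3 uses only (3).

To prove (3) for a general protocol, consider the Schmidt number across $(C,V\setminus C)$, which local operations and classical communication cannot increase [6]. It is 1 at the start of interval 1. At the start of any later interval it is at most $2^{B(C)}$, excluding pairs already delivered. Each link pair across the cut at most doubles it, and $q$ delivered EPR pairs have Schmidt number $2^q$.

This proves (3) with $B(C)$ in place of $b(C)$. The bound with $h\,c(C)$ follows from the window $[1,t_2]$, because $t_2\le h$. ∎

### C. Maximizing Weighted Entanglement Generation Rate

We now return to the setting of [1], with end-user purification and the future known. The weighted-rate problem maximizes $\sum_{k,t}\alpha^k_t\sum_{P\in\mathcal P^k_t}w_P$ subject to (2). The spike-handling problem maximizes the factor $\theta$ for which $\theta D$ satisfies (1)–(2).

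**Theorem 2.** *Suppose $g$ is rational-valued where finite and computable in polynomial time. For every $h$ and $\varepsilon>0$, both problems can be solved within a factor $1-\varepsilon$ in time polynomial in the input length, $T$ and $1/\varepsilon$. All capacities and fidelity thresholds are respected exactly.*

The proof is in the Appendix. By Lemma 1, the optimum here is taken over all schedules, so it is at least the optimum for any list of paths.

### D. Complexity Analysis

The trees are computed once, in expected polynomial time, without reference to $K$, $T$ or $h$. After that, the controller is deterministic. In each interval it updates $N-1$ buffers and solves one multicommodity flow program on $G$ per tree. Its running time per interval does not grow with the horizon.

## IV. Performance Evaluation

Our evaluation is analytical. It addresses three questions. (1) How much can storage help? (2) Can an online controller do better than Theorem 1? (3) Is purification inside the network needed?

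### A. The value of storage

Assume perfect links, and project the clairvoyant paths for interval $t$ onto $G$. They span at most $h+1$ layers, so they load each link $e$ by at most $(h+1)c_e$. Serving on demand is therefore $(h+1)$-competitive.

No smaller ratio holds without storage. Take one unit link between two storage nodes with $B_s=h$, and a single request for $h+1$ pairs in interval $h+1$.

So storage gains at most a factor $h+1$, and this is attained. Whenever a clairvoyant QON gains a factor $\gamma$ over serving on demand, our controller gains at least $\gamma/(1+16H_N)$ without a forecast.

### B. The cost of not knowing the future

Theorems 3 and 4 apply to all online controllers in the model of Section II. This includes randomized ones that deliver the required amounts only in expectation.

**Theorem 3.** *Let $R=\min\{\lfloor h/2\rfloor+1,\ \lfloor\log_4N\rfloor-1\}\ge1$. There is a network with at most $N$ storage nodes, perfect links and unlimited memories on which every $\rho$-competitive controller has $\rho\ge R/8$.*

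*Proof.* Let $\Gamma_0$ be a path of two unit-capacity links, whose ends are called *poles*. The graph $\Gamma_j$ has a left pole, a middle node and a right pole. Two parallel copies of $\Gamma_{j-1}$ join the left pole to the middle, and two more join the middle to the right pole.

By induction, $\Gamma_j$ has $2^j$ link-disjoint paths between its poles. It has $(4^{j+1}+5)/3\le4^{j+1}$ nodes. Take $G=\Gamma_R$, let every node be a storage node, and let $T=2R-1$.

Put $X_R=G$. For $j=R,\dots,1$, choose $X_{j-1}$ uniformly among the four copies in $X_j$. In interval $2R-j$, request $R\,2^{j-1}$ pairs between the middle node and the right pole of $X_j$.

This workload is feasible. Store all link pairs from intervals $1,\dots,R$. They remain valid until $T$, because $2R-2\le h$. Serve request $j$ inside a right-hand copy of $X_j$ other than $X_{j-1}$. The copies used for different requests are link-disjoint.

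Now consider an online controller. Each pair it delivers for request $j$ consumes link pairs along a simple path between the two users. Say that the path *crosses* a copy if it runs inside that copy from pole to pole.

The path starts at the middle of $X_j$, so it crosses at least one of the four copies in $X_j$. A path that crosses a copy of $\Gamma_i$, for $i\ge1$, crosses two of its four sub-copies. Given $X_j$, the path is independent of $X_{j-1},\dots,X_0$. It therefore crosses $X_0$ with probability at least $\frac14\,2^{-(j-1)}$.

The expected number of pairs consumed on the first link of $X_0$ is thus at least

$$\sum_{j=1}^R\frac{R\,2^{j-1}}{\rho}\cdot\frac{2^{-(j-1)}}{4}=\frac{R^2}{4\rho}.$$

That link generates fewer than $2R$ pairs in total, so $\rho\ge R/8$. ∎

Combining Theorem 1, Section IV-A and Theorem 3 gives the following.

**Corollary 2.** *For $h\ge1$ and $N\ge2$, the best worst-case competitive ratio is $\Theta(\min\{h,\log N\})$. This holds for perfect links, and for links of fidelity at least $0.96$ with link purification.*

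### C. The limit of end-user purification

**Theorem 4.** *Let $N=2m$. There is a network whose links all have fidelity $0.97$ on which every online controller using only end-user purification has*

$$\rho\ge\frac{h+1}{1+h/m^2}\ge\frac12\min\{h+1,\,m^2\}.$$

*The workloads that force this can be served in full by a clairvoyant schedule in the same architecture.*

*Proof.* Join two hubs by a central link. Attach $m$ storage nodes to each hub, each by its own path of seven links. All capacities are 1, all $B_s=h$, and the threshold is $0.65$. The only request is for $h+1$ pairs in interval $h+1$, between a left storage node $u$ and a right storage node $v$.

Each link has Werner parameter $0.96$. The direct path has 15 links and fidelity $\frac14+\frac34(0.96)^{15}>0.65$. A clairvoyant schedule generates one pair on it in every interval and meets the request.

Since $0.96^{28}<1/3$, a pair built from 28 or more link pairs has fidelity below $1/2$. So every useful base pair follows a walk of at most 27 links from $u$ to $v$, and this walk contains the central link.

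Suppose the central link pair was generated before interval $h+1$. At the end of interval $h$ it was part of a stored pair. That pair's walk joins two storage nodes through the central link, so it has at least 15 links. At most 12 links remain, while distinct storage nodes are at least 14 links apart. The stored pair must therefore already join $u$ and $v$.

At the end of interval $h$, at most $h$ stored pairs join the two sides. Choose $(u,v)$ among the $m^2$ candidates to minimize the expected number stored between them. That number is at most $h/m^2$. Interval $h+1$ supplies one more central link pair, so at most $1+h/m^2$ pairs are delivered in expectation. ∎

As $m$ grows, this bound tends to $h+1$. In the worst case, then, the architecture of [1] loses its entire storage advantage when the forecast is removed. With link purification, Theorem 1 achieves $O(\log N)$ on the same network.

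## V. Related Work

### A. Classical Overlay Networks

Räcke [7] showed that a convex combination of trees gives $O(\log n)$-competitive oblivious routing. Englert et al. [8] obtained tree flow sparsifiers whose quality is logarithmic in the number of terminals. The link bound in Lemma 4 and the duality step in Lemma 5 follow these works and the partitions of [3], [4]. Our use of the ellipsoid method follows Carr and Vempala [9].

Maggs et al. [10] placed the nodes of a decomposition tree at random within their clusters. They, and Bartal and Leonardi [11], proved logarithmic lower bounds for online routing, and Theorem 3 adapts their method of recursing into a random subnetwork. Condition (3) is a burstiness constraint in the sense of Cruz [12].

Those routing results concern bandwidth that is allocated after a request arrives. A QON must spend link capacity before the request and hold the result in finite, expiring memory. The new steps here are the reduction to independent buffers (Lemma 3), the simultaneous memory bound for arbitrary $B_s$ (Lemma 4), and the separation in Theorem 4.

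### B. Entanglement Distribution in Quantum Networks

The closest work is [1], which lists overlay topology and link-level purification among its open problems. Virtual links appear earlier in [13], [14], which study routing over pre-shared pairs in particular topologies. Ghaderibaneh et al. [15] choose where to pre-distribute pairs for a given set of expected requests. Miguel-Ramiro et al. [16] reduce the storage needed to serve a given family of requests. Mutolo et al. [17] give a steady-state linear program and evaluate a balancing rule by simulation. These works do not bound the loss against a clairvoyant scheduler on arbitrary time-varying workloads.

Huang et al. [18] use a space-time network to distribute multipartite states, and Lemma 1 applies that viewpoint to finite lifetimes and purification costs. Bäuml et al. [19] bound quantum network capacities through cuts and flows, as Corollary 1 does.

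Zhang et al. [20] prove that fidelity-constrained rate allocation is NP-hard. They give approximation schemes for the fidelity objective in a static network without purification. Yang et al. [21] optimize swapping and purification over discretized fidelities. Theorem 2 treats storage over time and approximates the rate while keeping fidelity exact. Its tools, price rounding [22] and approximate separation, are standard.

## VI. Conclusion and Future Work

A QON can be operated with no knowledge of future demand at a loss of $\Theta(\min\{h,\log N\})$, and this order is optimal. Reaching it requires purification inside the network. Several problems remain.

- **Constants.** Our bounds are worst-case, and we report no simulations. The ratio $1+16H_N$ beats the on-demand ratio $h+1$ only for long lifetimes, for example $h\ge47$ when $N=10$. Lemma 3 certifies a ratio for any mixture of trees, which may be much smaller on a particular network.
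- **Memory overhead.** Theorem 3 shows that the logarithmic factor in link rate is necessary. We do not know whether the factor in memory can be made constant.
- **Hardware effects and delay.** We keep the divisible pairs and ideal operations of [1]. Finite hashing blocks, probabilistic swaps and the service-delay objective of [1] are not covered.

## Appendix: Proof of Theorem 2

Give the edges of $\hat G$ prices $y_a\ge0$, and write $y(P)=\sum_{a\in P}y_a$. The dual of each problem minimizes $\sum_a\mathrm{cap}(a)\,y_a$ subject to

$$g_P\,y(P)\ge z^k_t\qquad\text{for all }k,\ t\text{ and }P\in\mathcal P^k_t.$$

For weighted rate, $z^k_t=\alpha^k_t$. For spike handling, the $z^k_t\ge0$ are variables with $\sum_{k,t}D^k_tz^k_t\ge1$.

**Approximate separation.** Fix $k$ and $t$, and let $P^*$ minimize $g_P\,y(P)$. Try every edge price $\mu$ as the largest price on $P^*$, and delete the edges that cost more. If $\mu=0$, take a maximum-fidelity path in what remains.

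Otherwise, round prices up to multiples of $\varepsilon\mu/(nT)$. A simple path then costs at most $nT\lceil nT/\varepsilon\rceil$ units. For each budget in this range, find a maximum-fidelity walk within the budget and the allowed layers, using dynamic programming over node, hop count and rounded price. Remove its cycles.

For the correct $\mu$ and the budget equal to the rounded price of $P^*$, the resulting path $P$ satisfies

$$F_P\ge F_{P^*},\qquad y(P)\le y(P^*)+\varepsilon\mu\le(1+\varepsilon)\,y(P^*).$$

Since $g$ is non-increasing, the best candidate minimizes $g_P\,y(P)$ within a factor $1+\varepsilon$.

**Solving the program.** Run the ellipsoid method on the dual with a bound on its objective, using these candidates as the separation oracle. Any point that the oracle accepts becomes dual feasible when $y$ is multiplied by $1+\varepsilon$. Every bound below $\mathrm{OPT}/(1+\varepsilon)$ is therefore refuted by polynomially many generated paths.

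Binary search finds a refuted bound of at least $(1-2\varepsilon)\mathrm{OPT}$. By duality, the primal restricted to the generated paths attains at least that value. Solve it exactly and convert the solution into a schedule by Lemma 1. Replacing $\varepsilon$ by $\varepsilon/2$ finishes the proof. ∎
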